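\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\DS}{\mathscr{D}}
\newcommand{\QS}{\mathscr{Q}}
\newcommand{\AS}{\mathscr{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\adom}{\mathit{adom}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\body}{\mathit{body}}
\newcommand{\head}{\mathit{head}}
\newcommand{\p}[1]{\mathsf{#1}}

\title{Characterizing the Program Expressive Power of\\ Linear, Guarded and Frontier-Guarded TGDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The program expressive power of an ontology language is the family of sets of database-query pairs that it can define. We characterize it for linear, guarded and frontier-guarded tuple-generating dependencies (TGDs). Each characterization has a logical form, which refers only to the ontology, and a form that needs neither automata nor second-order logic. For instance, an ontology is definable by linear TGDs iff it is data constructive and is defined by some TGDs that have a chase of finite treewidth on each single fact. This replaces an earlier automata-theoretic criterion, which we show to be incorrect as stated. We also prove that the chase cannot be replaced here by a model of finite treewidth that is universal for the query schema.
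\end{abstract}

\section{Introduction}

Existential rules, or tuple-generating dependencies (TGDs), are a standard formalism for ontology-mediated query answering (OMQA). Query answering is undecidable for arbitrary TGDs, so applications rely on fragments. Among the best known are linear and guarded TGDs~\cite{CGL12,CGK13} and frontier-guarded TGDs~\cite{BLMS11}. To choose between them, one needs to know what knowledge each can represent.

There are two ways to measure this. The \emph{data expressive power} fixes a query and asks which classes of databases can be defined. It has been studied for arbitrary TGDs~\cite{RT15}, for the guarded family~\cite{GRS14} and for TGDs with a terminating chase~\cite{BCKRT21}. The \emph{program expressive power}~\cite{AGP14} asks which sets of database-query pairs can be defined. It is the finer measure, since one rule set has to serve all queries.

Zhang, Zhang and You~\cite{ZZY16} showed that disjunctive embedded dependencies define exactly the recursively enumerable ontologies. Zhang and Jiang~\cite{ZJ22} then treated disjunctive TGDs and TGDs. They also proposed a criterion for linear TGDs, consisting of a property called data constructivity and the recognizability of queries by so-called oblivious tree automata. To our knowledge, no characterization is known for guarded or frontier-guarded TGDs. Moreover, the criterion for linear TGDs is neither necessary nor sufficient as stated, and the obvious repairs do not suffice (Examples~\ref{ex:nec}--\ref{ex:paths}).

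This paper makes three contributions. First, we characterize linear TGDs (Theorem~\ref{thm:lin}). Besides correcting the criterion of~\cite{ZJ22}, the theorem removes the automata from it: as soon as an ontology is defined by TGDs with a chase of finite treewidth, data constructivity alone decides whether it is linear. Second, we characterize guarded and frontier-guarded TGDs (Theorems~\ref{thm:guarded} and~\ref{thm:fg}). Third, we refute the natural strengthening in which the chase is replaced by any tree-like model that is universal for the query schema (Theorem~\ref{thm:limit}). The same example shows that query constructivity, which by~\cite{ZJ22} suffices to remove disjunctions from arbitrary rules, does not suffice to remove them from linear rules.

\section{Preliminaries}

\subsubsection*{Databases and Instances}

Terms are constants, nulls or variables, and all schemas are finite. We fix a \emph{data schema} $\DS$ and a \emph{query schema} $\QS$ disjoint from it. An \emph{instance} is a countable set of facts over constants and nulls. A \emph{database} is a finite nonempty $\DS$-instance without nulls. The set of constants of an instance $I$ is $\adom(I)$. A \emph{homomorphism} from $I$ to $J$ is a map $h$ on terms with $h(I)\subseteq J$; it may move constants. We say that $I$ \emph{maps into} $J$ if there is one that fixes all constants.

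A set or tuple of constants is \emph{guarded} in $D$ if one fact of $D$ contains all its members. The \emph{components} of $I$ are the classes of the least equivalence relation on $I$ that relates facts sharing a null. Thus a fact without nulls is a component by itself.

A \emph{tree decomposition} of $I$ is a tree with a set of terms (a \emph{bag}) at each node, such that the terms of each fact lie in one bag and the bags containing any given term are connected. $I$ has \emph{finite treewidth} if it has one with bags of bounded size.

\subsubsection*{Queries}

A \emph{query} is a Boolean conjunctive query (BCQ) over $\QS$, possibly with constants. A finite nonempty instance is read as a BCQ by quantifying its nulls existentially. $\Th(I)$ is the set of queries true in $I$. A set of queries \emph{generates} the set of all queries implied by conjunctions of its members.

\subsubsection*{Existential Rule Languages}

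A \emph{TGD} is a constant-free sentence $\phi(\bar x,\bar y)\to\exists\bar z\,\psi(\bar x,\bar z)$, where the \emph{body} $\phi$ and the \emph{head} $\psi$ are conjunctions of atoms. Auxiliary relation symbols are allowed. Bodies are nonempty, which is no restriction because databases are. The variables $\bar x$ common to body and head form the \emph{frontier}. A TGD is \emph{linear} if its body is one atom, \emph{guarded} if one body atom contains all body variables, and \emph{frontier-guarded} if one body atom contains the frontier. In a \emph{disjunctive TGD} (DTGD), the head may be a disjunction. All rule sets are finite.

Let $D=I_0\subseteq I_1\subseteq\cdots$ be a finite or infinite sequence in which each step takes a match of the body of a rule of $\Sigma$ and adds the head, with fresh nulls for the existential variables. If the union is a model of $\Sigma$, we call it a \emph{chase} of $\Sigma$ on $D$. This covers the oblivious, Skolem and restricted chase. Every chase is a \emph{universal model}, that is, it maps into every model of $D\cup\Sigma$.

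For the rule sets that we analyze, we assume two normalizations.
\begin{enumerate}
\item No $\DS$-symbol occurs in a head. Otherwise, rename these symbols in $\Sigma$ and add copy rules.
\item Each head is one atom, or its atoms are connected through existential variables. Otherwise, split the head.
\end{enumerate}
Both preserve the three languages and the entailed queries. They turn a chase into a chase with the same components, up to renaming and the addition of $D$.

\subsubsection*{OMQA-ontologies}

Following~\cite{ZZY16,ZJ22}, an \emph{ontology} $O$ assigns to each database $D$ a set $O(D)$ of queries with constants in $\adom(D)$. The sets $O(D)$ are closed under conjunction and implication, and $O$ is closed under renaming constants and under injective database homomorphisms. A rule set $\Sigma$ \emph{defines} $O$ if $O(D)=\{q: D\cup\Sigma\vDash q\}$ for all $D$.

$O$ is \emph{closed under constant substitutions} if $q\in O(D)$ implies $h(q)\in O(h(D))$ for every map $h$ on constants. In that case
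\begin{equation}\label{eq:hom}
h(O(D'))\subseteq O(D)\quad\text{for every homomorphism $h$ from $D'$ to $D$.}
\end{equation}
Every ontology defined by TGDs has this closure property~\cite{ZJ22}.

We call $O$ \emph{data constructive} if every $O(D)$ is generated by $\bigcup_{\alpha\in D}O(\{\alpha\})$. This is equivalent to the definition by prime queries in~\cite{ZJ22}; see Appendix~\ref{app:prime}.

\subsubsection*{Guarded Second-order Logic}

\emph{GSO} extends first-order logic by quantifiers over sets of terms and over sets of facts. Formulas contain no constants. They are evaluated in pairs $(I,\bar a)$, whose domain consists of the terms of $I$ and $\bar a$. We write $(I,\bar a)\equiv_r(I',\bar a')$ if the two pairs satisfy the same formulas of quantifier rank at most $r$. The equivalence classes are called \emph{$r$-types}. For a fixed schema and tuple length there are finitely many, and each is defined by one formula. We use the composition lemma, see, e.g.,~\cite{Mak04}.

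\begin{lem}\label{lem:comp}
Let $(I,\bar a)\equiv_r(I',\bar a)$. Suppose $J$ shares with $I$ and with $I'$ only terms of $\bar a$, and every term of $\bar a$ occurs in both $I\cup J$ and $I'\cup J$. Then $(I\cup J,\bar b)\equiv_r(I'\cup J,\bar b)$ for every tuple $\bar b$ of terms from $J$ or $\bar a$.
\end{lem}

Indeed, in the Ehrenfeucht--Fra\"iss\'e game, Duplicator follows her winning strategy on $I$ and $I'$ and copies the moves on $J$.

\section{Linear TGDs}

We first introduce two tools, which the later sections also use.

\subsubsection*{Regular Instances}

A \emph{scheme} has finitely many symbols $X$ and, for each of them, exactly one linear rule
\[
X(\bar x)\to\exists\bar y\,\bigl(\psi\wedge X_1(\bar z_1)\wedge\dots\wedge X_p(\bar z_p)\bigr).
\]
Here $p\ge0$, the $X_i$ are symbols of the scheme, $\psi$ is a possibly empty conjunction of atoms over other symbols, and none of $\bar x,\bar z_1,\dots,\bar z_p$ repeats a variable.

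Start from $X(\bar a)$, where $\bar a$ is a tuple of distinct constants. Apply the rule with fresh nulls, and continue in the same way from each of the $p$ atoms produced. This yields a tree. Each node $t$ has a symbol, a bag consisting of the values of $\bar x\bar y$, and the facts obtained from $\psi$. The set $U$ of all these facts is \emph{regular at $\bar a$}. The \emph{cone} $U_t$ consists of the facts produced at or below $t$. Two properties are immediate.
\begin{enumerate}
\item[(R1)] The bags form a tree decomposition with bags of bounded size. The highest bag containing a null is at the node that creates it. Hence a term of $U_t$ outside the bag of $t$ occurs only in facts of $U_t$.
\item[(R2)] If $t$ and $t'$ have the same symbol, then $U_t$ and $U_{t'}$ are isomorphic by a map that respects the positions in the two bags.
\end{enumerate}

Regular instances are essentially Courcelle's equational hypergraphs. The next lemma is a standard consequence of theorems of Courcelle and Rabin.

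\begin{lem}\label{lem:rabin}
Let $I$ have finite treewidth, and let $\bar a$ be a tuple of distinct constants containing $\adom(I)$. For every $r$ there is an instance $U$, regular at $\bar a$, with $(U,\bar a)\equiv_r(I,\bar a)$.
\end{lem}

\begin{proof}
By repeating bags, take a tree decomposition of $I$ on the full binary tree, with bags of size at most $k$ and with $\bar a$ at the root. Label each node by the size of its bag, the positions inherited from its parent, and the facts on the bag, written in terms of positions. The label set is finite, and every well-formed labeled tree codes an instance. The codes of the instances satisfying a given GSO formula form a set definable in monadic second-order logic~\cite{Cou89}. Every nonempty set of this kind contains a tree with only finitely many distinct subtrees~\cite{Rab72}. Apply this to the formula defining the $r$-type of $(I,\bar a)$, and use one symbol per subtree to obtain a scheme.
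\end{proof}

\subsubsection*{Tree-definability}

An instance $M$ is \emph{tree-like over $D$} if its $\DS$-facts are exactly $D$, it has finite treewidth, and the constants of each of its components are guarded in $D$. A chase on a single fact is tree-like iff it has finite treewidth.

Let $\K$ be a class of databases. An ontology $O$ is \emph{tree-definable on $\K$} if there is a GSO sentence $\theta$, over some schema $\AS\supseteq\DS\cup\QS$, such that for every $D\in\K$:
\begin{enumerate}
\item $\theta$ has a model that is tree-like over $D$;
\item every such model $M$ satisfies $\Th(M)=O(D)$.
\end{enumerate}
The sentence $\theta$ is arbitrary. It may use negation, disjunction, equality and recursion, and its models need not be unique.

Given $\theta$, let $r$ be its quantifier rank. An \emph{attachment at $\bar a$} is an $(\AS\setminus\DS)$-instance of finite treewidth whose constants lie in $\bar a$. We only consider tuples $\bar a$ of distinct constants that are no longer than the largest arity in $\DS$. By Lemma~\ref{lem:rabin}, we can fix a regular \emph{representative} for each of the finitely many $r$-types of attachments. Representatives are used up to renaming. For a fact $\alpha$, let $\bar a_\alpha$ list its distinct constants.

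\begin{lem}\label{lem:decor}
If $\theta$ has a model that is tree-like over $D$, then it has one of the form $D\cup\bigcup_{\alpha\in D}U_\alpha$, where $U_\alpha$ is a representative at $\bar a_\alpha$ and no two of the $U_\alpha$ share a null.
\end{lem}

\begin{proof}
Assign each component outside $D$ to a fact of $D$ containing its constants. The components assigned to $\alpha$ form an attachment at $\bar a_\alpha$. Replace these finitely many attachments by their representatives, one at a time. By Lemma~\ref{lem:comp}, $\theta$ stays true.
\end{proof}

The next two lemmas connect these notions with the chase. They are proved in the appendix.

\begin{lem}\label{lem:fgchase}
Every chase of a set of frontier-guarded TGDs on $D$ is tree-like over $D$.
\end{lem}

\begin{lem}\label{lem:chasedef}
Let $O$ be defined by a set $\Sigma$ of TGDs. If $\Sigma$ has a tree-like chase on every $D\in\K$, then $O$ is tree-definable on $\K$.
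\end{lem}

\subsubsection*{Characterization}

\begin{thm}\label{thm:lin}
For every ontology $O$, the following are equivalent.
\begin{enumerate}
\item $O$ is defined by a finite set of linear TGDs.
\item $O$ is data constructive and is defined by a finite set of TGDs that has a chase of finite treewidth on every single-fact database.
\item $O$ is data constructive, closed under constant substitutions, and tree-definable on the single-fact databases.
\item $O$ is data constructive and closed under constant substitutions, and for every $\DS$-fact $\alpha$ over constants we have $O(\{\alpha\})=\Th(U_\alpha)$ for some $U_\alpha$ regular at $\bar a_\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$. For linear TGDs, the union of chases on the facts of $D$, with disjoint nulls, is a chase on $D$. This gives data constructivity, and Lemma~\ref{lem:fgchase} gives finite treewidth.

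$2\Rightarrow3$ is Lemma~\ref{lem:chasedef}, and $3\Rightarrow4$ is Lemma~\ref{lem:decor}.

$4\Rightarrow1$. Up to renaming, there are finitely many facts $\alpha$. For each, take a scheme for $U_\alpha$ with start symbol $X_\alpha$, using disjoint symbols for different schemes. Keep only the $\QS$-atoms in the conjunctions $\psi$. Let $\Sigma$ consist of these schemes and the rules $\hat\alpha\to X_\alpha(\hat a_\alpha)$, where a hat replaces constants by distinct variables.

There is a chase of $\Sigma$ on $D$ whose $\QS$-facts are those of one copy of $h(U_\alpha)$ for each $\alpha$ and each homomorphism $h$ from $\{\alpha\}$ to $D$. Different copies have disjoint nulls. So the entailed queries are generated by the sets $h(O(\{\alpha\}))$. These sets lie in $O(D)$ by~\eqref{eq:hom}, and they generate $O(D)$ by data constructivity.
\end{proof}

Weakly frontier-guarded and weakly acyclic TGDs have a chase of finite treewidth on every database~\cite{BLMS11,FKMP05}. Hence:

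\begin{cor}
An ontology defined by guarded, frontier-guarded, weakly frontier-guarded or weakly acyclic TGDs is defined by linear TGDs iff it is data constructive.
\end{cor}

We now compare Theorem~\ref{thm:lin} with the criterion of~\cite{ZJ22}. That criterion asks for data constructivity and, for each single-fact database $D$, an oblivious tree automaton that accepts exactly the queries in $O(D)$. An automaton accepts a query if it accepts some tree representation of it over its finite alphabet. It is \emph{oblivious} if the target state of a transition depends only on the letter read.

\begin{example}\label{ex:nec}
The criterion is not necessary. Under $P(x)\to E(x,x)$, the database $\{P(a)\}$ entails the clique query on $n$ variables for every $n$. The queries accepted by one automaton have bounded treewidth.
\end{example}

\begin{example}\label{ex:suf}
The criterion is not sufficient. Let $O(D)$ be generated by the atoms $Q(a)$ such that $R(a,b)\in D$ for some $b\ne a$. This ontology is data constructive. The set $O(\{R(a,a)\})$ is empty, and $O(\{R(a,b)\})$ is recognized by an automaton with one state. But $O$ is not closed under constant substitutions, so no TGDs define it.
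\end{example}

These examples suggest adding closure under constant substitutions and asking only that the accepted queries \emph{generate} $O(D)$. This is still not sufficient.

\begin{example}\label{ex:paths}
For every $D$, let $O(D)$ be generated by the queries
\[
p_n=\exists\bar x\,\bigl(A(x_0)\wedge E(x_0,x_1)\wedge\dots\wedge E(x_{n-1},x_n)\wedge B(x_n)\bigr),\qquad n\ge1.
\]
This ontology is data constructive and closed under constant substitutions. An oblivious automaton accepts exactly the $p_n$: it reads one atom per node, with three variable names used cyclically, and takes the current letter as its state.

Suppose linear TGDs define $O$. By Theorem~\ref{thm:lin}, $O(\{\alpha\})=\Th(U)$ for a regular $\QS$-instance $U$, which contains no constants. Each $p_n$ is true in a component $Y_n$ of $U$. Every finite connected part of $U$ maps into a single $p_l$, and $p_n$ maps into $p_l$ only if $n=l$. So $Y_n$ satisfies no $p_m$ with $m\neq n$, and the $Y_n$ are pairwise nonisomorphic.

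However, let $t$ be the highest node whose bag contains a null of $Y_n$. By (R1), $Y_n$ is the component of $U_t$ containing that null. By (R2), its isomorphism type depends only on the symbol of $t$ and a position in the bag. This leaves finitely many possibilities, a contradiction.
\end{example}

\section{Guarded and Frontier-Guarded TGDs}

With guarded rules, what is attached to a fact can depend on the whole database. We therefore need a weaker form of data constructivity.

\subsubsection*{Block Decompositions}

A \emph{$k$-block decomposition} of $D$ is a finite tree whose nodes are labeled by nonempty subsets of $D$ of size at most $k$, called \emph{blocks}, such that:
\begin{enumerate}
\item every fact of $D$ lies in a block;
\item the nodes whose blocks contain any given constant are connected;
\item the constants common to two adjacent blocks are guarded in each of them.
\end{enumerate}
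Let $\K_k$ be the class of databases having such a decomposition. Thus $\K_1$ is the class of acyclic databases. We use the following observation twice.
\begin{enumerate}
\item[(G)] Let $B$ be a database with at most $k$ facts, and let $D_1,\dots,D_p\in\K_k$. Suppose each $D_j$ shares with $B$ and the other $D_l$ only constants from a set $C_j$ that is guarded in both $B$ and $D_j$. Then $B\cup D_1\cup\dots\cup D_p\in\K_k$.
\end{enumerate}
To see this, join a node labeled $B$ to a block of each $D_j$ in which $C_j$ is guarded.

An ontology $O$ is \emph{$k$-constructive} if every $O(D)$ is generated by the sets $h(O(D'))$, where $D'\in\K_k$ and $h$ is a homomorphism from $D'$ to $D$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:support}
Let $O$ be defined by a set $\Sigma$ of TGDs with at most $m$ atoms per body. If $\Sigma$ has a tree-like chase on every database, then $O$ is $(m+1)$-constructive. If $\Sigma$ is guarded, then $O$ is $1$-constructive.
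\end{lem}

\subsubsection*{Characterization}

\begin{thm}\label{thm:guarded}
For every ontology $O$, the following are equivalent.
\begin{enumerate}
\item $O$ is defined by a finite set of guarded TGDs.
\item $O$ is $1$-constructive and is defined by a finite set of TGDs that has a tree-like chase on every acyclic database.
\item $O$ is $1$-constructive, closed under constant substitutions, and tree-definable on $\K_1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:fg}
For every ontology $O$, the following are equivalent.
\begin{enumerate}
\item $O$ is defined by a finite set of frontier-guarded TGDs.
\item $O$ is defined by a finite set of TGDs that has a tree-like chase on every database.
\item For some $k$, $O$ is $k$-constructive, closed under constant substitutions, and tree-definable on $\K_k$.
\end{enumerate}
\end{thm}

In both theorems, $1\Rightarrow2$ and $2\Rightarrow3$ follow from Lemmas~\ref{lem:fgchase}, \ref{lem:chasedef} and~\ref{lem:support}. The remaining implication is the following proposition.

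\begin{prop}\label{prop:compile}
Let $O$ be $k$-constructive, closed under constant substitutions, and tree-definable on $\K_k$. Then $O$ is defined by a finite set of frontier-guarded TGDs, which are guarded if $k=1$.
\end{prop}

\begin{proof}
Let $\theta$ witness tree-definability, and let $r$ be its rank. A \emph{configuration} is a pair $(M,\bar a)$, where $M$ is tree-like over some $D'\in\K_k$ and $\bar a$ is a tuple of distinct constants guarded in $D'$. For each $r$-type $\tau$ of configurations, take a new symbol $Z_\tau$ of arity $|\bar a|$. The set $\Sigma$ consists of three kinds of rules.
\begin{enumerate}
\item[(A)] If $M$ is tree-like over $\{\alpha\}$ and $(M,\bar a_\alpha)$ has type $\tau$, take the rule
\[
\hat\alpha\to Z_\tau(\hat a_\alpha).
\]
\item[(B)] Let $B$ be a database with at most $k$ facts, let $0\le p\le k+1$, and let $\bar a,\bar a_1,\dots,\bar a_p$ be tuples of distinct constants, each guarded in $B$. For each $j$, let $(M_j,\bar a_j)$ be a configuration of type $\tau_j$ that shares only terms of $\bar a_j$ with $B$ and the other $M_l$. By (G), $(B\cup M_1\cup\dots\cup M_p,\bar a)$ is a configuration. If $\tau$ is its type, take the rule
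\[
\hat B\wedge Z_{\tau_1}(\hat a_1)\wedge\dots\wedge Z_{\tau_p}(\hat a_p)\to Z_\tau(\hat a).
\]
\item[(C)] Let $(M,\bar a)$ be a configuration of type $\tau$, and let $U$ be a representative at $\bar a$ sharing no null with $M$. If $M\cup U\models\theta$, take the rule
\[
Z_\tau(\hat a)\to X_U(\hat a).
\]
Here $X_U$ is the start symbol of a scheme for $U$. Also take the rules of this scheme, keeping only the $\QS$-atoms in the conjunctions $\psi$.
\end{enumerate}
Up to renaming variables, $\Sigma$ is finite. The rules (A) and (C) are linear. The rules (B) are frontier-guarded, and they are guarded if $k=1$.

\medskip\noindent\emph{Every query entailed by $D\cup\Sigma$ lies in $O(D)$.}
We claim that for every derived atom $Z_\tau(\bar b)$ there are a configuration $(M,\bar a)$ of type $\tau$ over some $D'$ and a homomorphism $h$ from $D'$ to $D$ with $h(\bar a)=\bar b$.

This is clear for (A). For (B), take the configurations given by induction for the $Z$-atoms of the body. Rename them so that their tuples are $\bar a_1,\dots,\bar a_p$ and their other terms are fresh. Their union with $B$, together with $\bar a$, is a configuration by (G), and it has type $\tau$ by Lemma~\ref{lem:comp}. Their homomorphisms agree with the match of $\hat B$ on the shared constants, so they combine into one. This proves the claim.

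Now suppose a rule (C) is applied to $Z_\tau(\bar b)$, and take $M$, $D'$ and $h$ as in the claim. By Lemma~\ref{lem:comp}, $M\cup U\models\theta$. This instance is tree-like over $D'\in\K_k$, so $\Th(U)\subseteq O(D')$. By~\eqref{eq:hom}, $h(\Th(U))\subseteq O(D)$. The $\QS$-facts of a chase are those of copies of such instances $h(U)$ with disjoint nulls. Hence all entailed queries lie in $O(D)$.

\medskip\noindent\emph{Every query in $O(D)$ is entailed by $D\cup\Sigma$.}
Entailment is preserved by database homomorphisms, and $O$ is $k$-constructive. So we may assume $D\in\K_k$. By Lemma~\ref{lem:decor}, $\theta$ has a tree-like model $M=D\cup\bigcup_{\beta\in D}U_\beta$ built from representatives, and $\Th(M)=O(D)$. It suffices to derive $X_{U_\alpha}(\bar a_\alpha)$ for each $\alpha\in D$, since then the $\QS$-part of $M$ maps into every model of $D\cup\Sigma$.

Take a $k$-block decomposition of $D$. For each $\beta\in D$, add a new leaf labeled $\{\beta\}$ next to a block containing $\beta$. Root the tree at the new leaf for $\alpha$.

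We can arrange that each node has at most $k+1$ children. Group the children of a node by a fact $\gamma$ of its block that guards the constants they share with it. Then hang the members of each group, one per node, from a path of new nodes labeled $\{\gamma\}$.

For a node $t$, let $M_t$ be the union of the blocks at or below $t$ and of the $U_\beta$, $\beta\ne\alpha$, whose leaves are at or below $t$. Let $\bar a_t$ list the constants common to the blocks of $t$ and its parent. At the new leaf for $\beta$ we take $\bar a_t=\bar a_\beta$, also when $\beta=\alpha$. Each $(M_t,\bar a_t)$ is a configuration, and it meets the other blocks and representatives only in $\bar a_t$.

Working upwards, we derive $Z_{\tau}(\bar a_t)$ for the type $\tau$ of $(M_t,\bar a_t)$. We use (A) at the new leaves other than the root, and (B) elsewhere. At the root, $M_t\cup U_\alpha=M\models\theta$. So a rule (C) derives $X_{U_\alpha}(\bar a_\alpha)$.
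\end{proof}

\begin{cor}
An ontology defined by frontier-guarded TGDs is defined by guarded TGDs iff it is $1$-constructive.
\end{cor}

In Theorems~\ref{thm:guarded} and~\ref{thm:fg}, finite treewidth of the chase would not be enough.

\begin{example}
Let $\DS=\{S,T,A,B\}$ and $\QS=\{Q\}$, and let $O$ be defined by
\begin{gather*}
A(x,z)\wedge B(z,y)\to P(x,y),\qquad A(x,u)\wedge P(u,v)\wedge B(v,y)\to P(x,y),\\
S(x)\wedge P(x,y)\wedge T(y)\to Q(x).
\end{gather*}
Every chase is finite. Let $D_{n,m}$ be a path of $n$ $A$-edges followed by $m$ $B$-edges, with $S$ at its start and $T$ at its end. Every derived $Q$-fact comes from a homomorphic image of some $D_{n,n}$, so $O$ is $1$-constructive.

Suppose $\theta$ witnesses tree-definability on $\K_1$. For each $n$, split a tree-like model of $\theta$ over $D_{n,n}$ into a left and a right part that share only the middle constant. Let $r$ be the rank of $\theta\wedge\exists x\,Q(x)$. For some $n\ne n'$, the two left parts, with their middle constants, have the same $r$-type. By Lemma~\ref{lem:comp}, exchanging them gives a model of $\theta\wedge\exists x\,Q(x)$ that is tree-like over $D_{n',n}$. But $\exists x\,Q(x)\notin O(D_{n',n})$. So no frontier-guarded TGDs define $O$.
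\end{example}

\section{TGDs with Tree-like Universal Models}

Query answering only depends on the $\QS$-part of a universal model. Call a model of $D\cup\Sigma$ \emph{$\QS$-universal} if its $\QS$-part maps into every model of $D\cup\Sigma$. One would like to replace the chase by a $\QS$-universal model in Theorems~\ref{thm:lin}, \ref{thm:guarded} and~\ref{thm:fg}. This is impossible in all three.

\begin{thm}\label{thm:limit}
There is a data constructive ontology $O$ with the following properties.
\begin{enumerate}
\item $O$ is defined by a finite set of TGDs that has a tree-like $\QS$-universal model on every database.
\item $O$ is defined by a finite set of linear DTGDs that has a tree-like $\QS$-universal model on every database.
\item $O$ is not defined by any finite set of frontier-guarded TGDs, and in particular not by linear TGDs.
\end{enumerate}
\end{thm}

The idea is to offer, at infinitely many places, a choice between two extensions. One of them always implies the other, but which one does depends on a comparison of two distances. The comparison is made by a ladder whose rungs pass through hubs. This device is adapted from Jung, Lutz and Marcinkowski~\cite{JLM22}.

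\subsubsection*{Construction}

Let $\DS=\{\p{Start}\}$. Let $\QS$ consist of the unary symbols $\p{One},\p{C}$ and the binary symbols $\p{E},\p{J},\p{L},\p{R},\p{S},\p{F},\p{G}$. Write $\bar g$ for $(z,h_1,h_2)$, and abbreviate
\[
\mathit{Hub}(x):=\p G(x,h_1)\wedge\p F(x,h_2)\wedge\p G(x,h_2),\qquad
\mathit{Rung}(x,y):=\exists h\,(\p F(x,h)\wedge\p G(y,h)).
\]
Let $\Sigma_0$ consist of the following linear TGDs. Variables that occur only in a head are existentially quantified.
\begin{align}
\p{Start}(w)\to{}&\p E(z,z)\wedge\p F(z,h_1)\wedge\p G(z,h_1)\wedge\p F(z,h_2)\notag\\
&\wedge\p{One}(x)\wedge\p E(x,z)\wedge\p{Spine}(x,\bar g)\label{r:start}\\
\p{Spine}(x,\bar g)\to{}&\mathit{Hub}(x)\wedge\p E(x',x)\wedge\p{Spine}(x',\bar g)\wedge\p{Row}(x,y,\bar g)\\
\p{Row}(x,y,\bar g)\to{}&\p{One}(y)\wedge\p E(y,z)\wedge\p J(y,y')\wedge\p{Row}(x,y',\bar g)\wedge\p{Tooth}(x,y,\bar g)\\
\p{Tooth}(x,y,\bar g)\to{}&\mathit{Hub}(y)\wedge\p E(y',y)\wedge\p{Tooth}(x,y',\bar g)\notag\\
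&\wedge\p C(c)\wedge\p L(c,x)\wedge\p R(c,y)\wedge\p L(d,y)\wedge\p R(d,x)\notag\\
&\wedge\p S(c,d)\wedge\p S(d,c)\wedge\p{Twin}(c,d)\wedge\p{Twin}(d,c)\label{r:tooth}\\
\p{Hang}(v)\to{}&\p S(v,u)\wedge\p L(u,x)\wedge\p R(u,y)\wedge\p{Lad}(x,y)\wedge\p{Hang}(u)\label{r:hang}\\
\p{Lad}(x,y)\to{}&\p F(x,h)\wedge\p G(y,h)\wedge\p E(x,x')\wedge\p E(y,y')\wedge\p{Lad}(x',y')\label{r:lad}
\end{align}

Let $K$ be obtained from one $\p{Start}$-fact by applying \eqref{r:start}--\eqref{r:tooth} once to each match. It contains the following \emph{track nodes}:
\begin{itemize}
\item a node $z$, of level $0$;
\item a \emph{spine} $a_1,a_2,\dots$, where $a_i$ has level $i$;
\item for all $i,s\ge1$, a \emph{tooth} $b^{i,s}_1,b^{i,s}_2,\dots$, where $b^{i,s}_j$ has level $j$.
\end{itemize}
Every track node has exactly one $\p E$-successor. It lies one level lower, except that $z$ has a loop. The symbol $\p{One}$ marks level $1$, and $\p J$ leads from $b^{i,s}_1$ to $b^{i,s+1}_1$. For track nodes,
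\begin{equation}\label{eq:rung}
\mathit{Rung}(x,y)\quad\text{iff}\quad x=z\text{ or }y\ne z.
\end{equation}
For all $i,s,j\geq1$, there is also a pair of \emph{twins} $c^{i,s}_j$ and $d^{i,s}_j$. The first has $\p L$-successor $a_i$ and $\p R$-successor $b^{i,s}_j$. For the second, the two are exchanged.

Let $H_n(v)$ be the conjunctive query saying that a ladder of length $n$ starts at $v$:
\[
\exists\bar x\bar y\,\Bigl(\p L(v,x_0)\wedge\p R(v,y_0)\wedge\bigwedge_{t<n}\bigl(\p E(x_t,x_{t+1})\wedge\p E(y_t,y_{t+1})\bigr)\wedge\bigwedge_{t\le n}\mathit{Rung}(x_t,y_t)\Bigr).
\]
Consider a twin $v$ whose $\p L$- and $\p R$-successors have levels $l$ and $l'$. By \eqref{eq:rung}:
\begin{enumerate}
\item[(H)] If $l\le l'$, an infinite ladder can be mapped along the tracks from $v$, and we call $v$ \emph{good}. If $l>l'$, then $H_n(v)$ fails for every $n\ge l'$.
\end{enumerate}

\emph{Mark} $c^{i,s}_j$ if $j<i$, and mark $d^{i,s}_j$ otherwise. Thus the partner of a marked twin is good. Let $M$ be obtained from $K$ by adding $\p{Hang}(v)$ for every marked $v$ and applying \eqref{r:hang} and \eqref{r:lad} once to each match. This attaches to each marked $v$ a \emph{chain}: an $\p S$-path $v,u_1,u_2,\dots$ with a fresh infinite ladder at every $u_t$. A chain shares only $v$ with the rest of $M$. The statement (H) remains true in $M$, and $M$ has finite treewidth.

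The DTGD set is
\[
\Sigma_\vee=\Sigma_0\cup\{\p{Twin}(v,v')\to\p{Hang}(v)\vee\p{Hang}(v')\}.
\]
For the TGD set, take new binary symbols $\p P_1,\p P_2,\p T_1,\p T_2$ and abbreviate
\begin{gather*}
\mathit{Pair}(x,y):=\exists e\,(\p P_1(x,e)\wedge\p P_2(y,e)),\qquad \mathit{Copy}(x,x'):=\exists e\,(\p T_1(x,e)\wedge\p T_2(x',e)),\\
\Phi(x,y,x',y'):=\mathit{Pair}(x,y)\wedge\mathit{Copy}(x,x')\wedge\mathit{Copy}(y,y').
\end{gather*}
Let $\Sigma_1$ consist of $\Sigma_0$ and the following three TGDs, which copy the ladder of a partner with whatever rungs it has.
\begin{align}
\p{Twin}(v,v')\wedge\p L(v',x')\wedge\p R(v',y')\to{}&\p S(v,u)\wedge\p{Hang}(u)\notag\\
&\wedge\p L(u,x)\wedge\p R(u,y)\wedge\Phi(x,y,x',y')\label{r:t1}\\
\Phi(x,y,x',y')\wedge\mathit{Rung}(x',y')\to{}&\mathit{Rung}(x,y)\label{r:t2}\\
\Phi(x,y,x',y')\wedge\p E(x',x'')\wedge\p E(y',y'')\to{}&\p E(x,x_1)\wedge\p E(y,y_1)\wedge\Phi(x_1,y_1,x'',y'')\label{r:t3}
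\end{align}

\subsubsection*{Correctness}

\begin{lem}\label{lem:univ}
On every database, each of $\Sigma_\vee$ and $\Sigma_1$ has a tree-like $\QS$-universal model whose $\QS$-part is a disjoint union of copies of the $\QS$-part of $M$.
\end{lem}

\begin{proof}
All rule bodies are connected, so the disjoint union of models for the single facts is a model. It therefore suffices to treat one $\p{Start}$-fact.

We first map the $\QS$-part of $M$ into an arbitrary model. By $\Sigma_0$, the instance $K$ maps into it; we denote nodes and their images alike. The chains can be mapped independently of each other. Let $v$ be marked, and let $v'$ be its partner, which is good.
\begin{itemize}
\item In a model of $\Sigma_\vee$, if $\p{Hang}(v)$ holds, then \eqref{r:hang} and \eqref{r:lad} provide the chain. Otherwise $\p{Hang}(v')$ holds. Send $u_1$ to $v'$, send its ladder along the tracks, and use $\p{Hang}(v')$ for the rest of the chain.
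\item In a model of $\Sigma_1$, rule \eqref{r:t1} provides an $\p S$-successor $u$ of $v$. Rule \eqref{r:t3} provides two infinite rails at $u$ that follow the tracks of $v'$. As $v'$ is good, \eqref{r:t2} provides all rungs. Send $u_1$ to $u$, and use $\p{Hang}(u)$ for the rest of the chain.
\end{itemize}

Clearly, $M$ is a model of $\Sigma_\vee$. To obtain a model of $\Sigma_1$, call the nodes occurring in $\p{Lad}$-facts \emph{rail nodes}. Add fresh nulls and facts over $\p P_1,\p P_2,\p T_1,\p T_2$ so that:
\begin{itemize}
\item $\mathit{Pair}(x,y)$ holds iff $x$ and $y$ are track nodes, or $\p{Lad}(x,y)\in M$;
\item $\mathit{Copy}(x,x')$ holds iff $x'$ is a track node and $x$ is either $x'$ or a rail node.
\end{itemize}
This takes one null for all pairs of track nodes, one for all pairs of a rail node and a track node, one for each $\p{Lad}$-fact, and one for each track node. The first two can be put into every bag. Each of the others is adjacent only to terms of one fact of $M$. So the treewidth stays finite.

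Rule \eqref{r:t1} holds with $u=u_1$ if $v$ is marked. If $v$ is unmarked, then $v'$ is marked, and the rule holds with $u=v'$, $x=x'$ and $y=y'$. In a match of $\Phi(x,y,x',y')$, the nodes $x'$ and $y'$ are track nodes, and either $(x,y)=(x',y')$ or $\p{Lad}(x,y)\in M$. In both cases \eqref{r:t2} and \eqref{r:t3} hold.
\end{proof}

\begin{lem}\label{lem:nonreg}
No regular instance $U$ satisfies $\Th(U)=\Th(M)$.
\end{lem}

\begin{proof}
Suppose $U$ does. We may assume that $U$ has only $\QS$-facts. Then it contains no constants, and each of its finite subsets maps into $M$. Let $k$ bound the size of its bags.

For $i\ge2$, let $\lambda_i(x)$ say that an $\p E$-path of length $i-1$ leads from $x$ to a node satisfying $\p{One}$. Let $\rho_i(x)$ be the following query, in which all variables except $x$ are existentially quantified:
\begin{multline*}
\p C(c)\wedge\p L(c,x)\wedge\p R(c,y_{i-1})\wedge\bigwedge_{1<j<i}\p E(y_j,y_{j-1})\wedge\p{One}(y_1)\\
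{}\wedge\p S(c,u_1)\wedge\p S(u_1,u_2)\wedge H_i(u_1)\wedge H_i(u_2).
\end{multline*}
Let $q_i$ assert that some $x$ satisfies $\lambda_i(x)$ and $k+1$ copies of $\rho_i(x)$, and that the copies of $y_1$ form a $\p J$-path. Let $V_0,\dots,V_k$ be the sets of quantified variables of these copies of $\rho_i$, including those of the ladders. The query $q_i$ is true in $M$ with $x=a_i$, because the twins $c^{i,s}_{i-1}$ are marked.

\medskip\noindent\emph{Every match of $q_i$ in $M$ gives $V_0,\dots,V_k$ pairwise disjoint images.}
The variable $x$ goes to the $\p L$-successor of a $\p C$-node, hence to the spine, and $\lambda_i$ forces it to be $a_i$. Each copy of $c$ goes to some $c^{i,s}_{i-1}$, and the $\p J$-path forces different copies to use different $s$.

Suppose $u_1$ went to $d^{i,s}_{i-1}$. This twin is unmarked, so $u_2$ would go to $c^{i,s}_{i-1}$, where $H_i$ fails by (H). Hence $u_1$ goes into the chain of $c^{i,s}_{i-1}$, and so do $u_2$ and both ladders. Each copy thus stays within its own tooth, twin and chain.

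\medskip
Now fix a match $f_i$ of $q_i$ in $U$. Its image maps into $M$, so the sets $f_i(V_0),\dots,f_i(V_k)$ are pairwise disjoint too. Let $t_i$ be the node that creates $f_i(x)$. One of these $k+1$ sets misses the bag of $t_i$. For that copy, the image of $\p L(c,x)$ lies in the cone $U_{t_i}$, since it contains $f_i(x)$. The quantified variables of $\rho_i$ are connected to $c$ without passing through $x$. So, by (R1), the image of the whole copy lies in the cone:
\[
U_{t_i}\models\rho_i(f_i(x)).
\]

There are finitely many symbols and bag positions. Choose $i$ and $i'\ge i+2$ such that $t_i$ and $t_{i'}$ have the same symbol, and $f_i(x)$ and $f_{i'}(x)$ have the same position. By (R2), $f_i(x)$ satisfies $\rho_{i'}$ in $U$. It also satisfies $\lambda_i$. Therefore
\[
M\models\exists x\,(\lambda_i(x)\wedge\rho_{i'}(x)).
\]
In such a match, $x$ goes to $a_i$ and $c$ goes to some $c^{i,s}_{i'-1}$. As $i<i'-1$, this twin is unmarked, so its only $\p S$-successor is $d^{i,s}_{i'-1}$. There $H_{i'}$ fails by (H), a contradiction.
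\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $O(D)=\Th(M)$ for every $D$. This ontology is data constructive. Lemma~\ref{lem:univ} gives Properties 1 and 2. If frontier-guarded TGDs defined $O$, then by Lemma~\ref{lem:fgchase} and Theorem~\ref{thm:lin}, $\Th(M)$ would be the theory of a regular instance. This contradicts Lemma~\ref{lem:nonreg}.
\end{proof}

A rule set admits \emph{query constructivity} if, whenever it entails a disjunction of queries on a database, it entails one of them. By~\cite{ZJ22}, DTGDs with this property can be replaced by TGDs. A $\QS$-universal model guarantees the property, so the result has no linear or guarded counterpart.

\begin{cor}
There is a set of linear DTGDs that admits query constructivity and defines a data constructive ontology, although no finite set of frontier-guarded TGDs defines that ontology.
\end{cor}

Our examples also show that the equality $\Th(M)=O(D)$ in tree-definability cannot be weakened to either inclusion, even if one tree-like model attains equality. For $\supseteq$, take the conjunction of $\Sigma_1$. For $\subseteq$, take Example~\ref{ex:paths} and the GSO sentence saying that every component of the $\QS$-part is one of the paths $p_n$.

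\section{Conclusion and Related Work}

We have characterized the program expressive power of linear, guarded and frontier-guarded TGDs. In each case, what is needed is closure under constant substitutions, a form of constructivity, and tree-definability. The last condition holds for every rule set with a tree-like chase, but it does not follow from the existence of tree-like $\QS$-universal models.

One case between these two remains open. We do not know whether Theorem~\ref{thm:lin} holds with a model of finite treewidth that is universal for \emph{all} symbols, including the auxiliary ones, as in the bounded-treewidth sets of~\cite{FLOR23}. Our model of $\Sigma_1$ is not of this kind.

The closest earlier work is~\cite{ZJ22}, from which we take data and query constructivity and the idea of describing the consequences of one fact by a finite-state device. Finite treewidth has long been combined with monadic second-order logic to prove decidability~\cite{CGK13,BLMS11,FLOR23}; here the combination is used to construct rules. Bourgaux et al.~\cite{BCKRT21} rewrite bounded-treewidth sets into terminating rules, but separately for each query. The two-layer form of the rules in Proposition~\ref{prop:compile}, Datalog followed by linear TGDs, is familiar from the linearization of guarded TGDs, see~\cite{AB22}. Our $k$-constructivity is a variant of unraveling tolerance~\cite{HLPW17}, and block decompositions resemble the unravelings used for guarded negation~\cite{BBC18}. Finally, \cite{ZZJ20,CKP21} characterize rule languages up to logical equivalence. That setting has no auxiliary symbols, and the results do not cover the definability studied here.

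\begin{thebibliography}{99}\small
\bibitem{AB22} A. Amarilli and M. Benedikt. Tighter bounds for query answering with guarded TGDs. arXiv:2212.11362, 2022.
\bibitem{AGP14} M. Arenas, G. Gottlob and A. Pieris. Expressive languages for querying the semantic web. In \emph{PODS}, 2014.
\bibitem{BLMS11} J.-F. Baget, M. Lecl\`ere, M.-L. Mugnier and E. Salvat. On rules with existential variables: Walking the decidability line. \emph{Artif. Intell.} 175, 2011.
\bibitem{BBC18} V. B\'ar\'any, M. Benedikt and B. ten Cate. Some model theory of guarded negation. \emph{J. Symb. Log.} 83, 2018.
\bibitem{BCKRT21} C. Bourgaux, D. Carral, M. Kr\"otzsch, S. Rudolph and M. Thomazo. Capturing homomorphism-closed decidable queries with existential rules. In \emph{KR}, 2021.
\bibitem{CGK13} A. Cal\`i, G. Gottlob and M. Kifer. Taming the infinite chase: Query answering under expressive relational constraints. \emph{J. Artif. Intell. Res.} 48, 2013.
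\bibitem{CGL12} A. Cal\`i, G. Gottlob and T. Lukasiewicz. A general Datalog-based framework for tractable query answering over ontologies. \emph{J. Web Semant.} 14, 2012.
\bibitem{CKP21} M. Console, P. G. Kolaitis and A. Pieris. Model-theoretic characterizations of rule-based ontologies. In \emph{PODS}, 2021.
\bibitem{Cou89} B. Courcelle. The monadic second-order logic of graphs, II: Infinite graphs of bounded width. \emph{Math. Systems Theory} 21, 1989.
\bibitem{FKMP05} R. Fagin, P. G. Kolaitis, R. J. Miller and L. Popa. Data exchange: Semantics and query answering. \emph{Theor. Comput. Sci.} 336, 2005.
\bibitem{FLOR23} T. Feller, T. S. Lyon, P. Ostropolski-Nalewaja and S. Rudolph. Finite-cliquewidth sets of existential rules. In \emph{ICDT}, 2023.
\bibitem{GRS14} G. Gottlob, S. Rudolph and M. \v{S}imkus. Expressiveness of guarded existential rule languages. In \emph{PODS}, 2014.
\bibitem{HLPW17} A. Hernich, C. Lutz, F. Papacchini and F. Wolter. Dichotomies in ontology-mediated querying with the guarded fragment. In \emph{PODS}, 2017.
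\bibitem{JLM22} J. C. Jung, C. Lutz and J. Marcinkowski. Conservative extensions for existential rules. In \emph{KR}, 2022.
\bibitem{Mak04} J. A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic} 126, 2004.
\bibitem{Rab72} M. O. Rabin. \emph{Automata on Infinite Objects and Church's Problem}. AMS, 1972.
\bibitem{RT15} S. Rudolph and M. Thomazo. Characterization of the expressivity of existential rule queries. In \emph{IJCAI}, 2015.
\bibitem{ZJ22} H. Zhang and G. Jiang. Characterizing the program expressive power of existential rule languages. In \emph{AAAI}, 2022. arXiv:2112.08136.
\bibitem{ZZJ20} H. Zhang, Y. Zhang and G. Jiang. Model-theoretic characterizations of existential rule languages. In \emph{IJCAI}, 2020.
\bibitem{ZZY16} H. Zhang, Y. Zhang and J.-H. You. Expressive completeness of existential rule languages for ontology-based query answering. In \emph{IJCAI}, 2016.
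\end{thebibliography}

\appendix
\section{Appendix: Detailed Proofs}

\subsection{The Two Definitions of Data Constructivity}\label{app:prime}

In~\cite{ZJ22}, a query $q\in O(D)$ is \emph{prime} in $O(D)$ if it is not equivalent to a conjunction of two proper subqueries, and replacing one or more of its variables by constants never gives a member of $O(D)$. Data constructivity there means that every prime of $O(D\cup D')$ lies in $O(D)$ or in $O(D')$.

Assume this property. By induction on the number of atoms plus variables, every query in $O(D)$ is implied by a conjunction of primes of $O(D)$. If such a prime lies in $O(D_1)$ for some $D_1\subseteq D$, then it is prime in $O(D_1)$, because $O(D_1)\subseteq O(D)$. By induction on $|D|$, it lies in some $O(\{\alpha\})$ with $\alpha\in D$.

Conversely, assume our property, and let $q$ be prime in $O(D\cup D')$. Then $q$ maps into a variable-disjoint union of queries, each in some $O(\{\alpha\})$ with $\alpha\in D\cup D'$. By primality, no variable of $q$ goes to a constant, and the atoms of $q$ are connected through variables. So $q$ maps into one of these queries, and it lies in $O(D)$ or in $O(D')$. \qed

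\subsection{Proof of Lemma~\ref{lem:fgchase}}

Start with the bag $\adom(D)$. In each step, the values of the frontier lie in one existing fact $\gamma$. Add a bag with the terms of the new head, below a bag containing $\gamma$. This gives a tree decomposition with bags of bounded size.

By induction on the steps, the constants of every component are guarded in $D$. Indeed, the new head either joins the component of $\gamma$ or is a component by itself, and all its constants occur in $\gamma$. The property passes to the union, since the sets of constants involved are increasing subsets of the finite set $\adom(D)$. \qed

\subsection{Proof of Lemma~\ref{lem:chasedef}}

We construct a GSO sentence $\theta_\Sigma$ that holds in every chase of $\Sigma$ and whose tree-like models are universal. This proves the lemma.

Let $M$ be an instance, and let $D$ be its set of $\DS$-facts. A \emph{marking} is a set of pairs $(\alpha,p)$, where $\alpha\in M$ and $p$ is a position of $\alpha$. It is coded by one set of facts for each relation symbol and position.

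Call a set $X$ with $D\subseteq X\subseteq M$ \emph{closed} if it contains $\alpha$ whenever $(\alpha,p)$ is marked and the $p$-th term of $\alpha$ occurs in $X$. A \emph{step from $X$} consists of a rule $\sigma\in\Sigma$ and an assignment $g$ such that:
\begin{enumerate}
\item $g(\body(\sigma))\subseteq X$, $g(\head(\sigma))\subseteq M$ and $g(\head(\sigma))\not\subseteq X$;
\item $g$ sends the existential variables to distinct terms not occurring in $X$;
\item $X\cup g(\head(\sigma))$ is closed.
\end{enumerate}
The sentence $\theta_\Sigma$ says that $M\models\Sigma$ and that, for some marking, $D$ is closed and there is a step from every closed $X\ne M$. All of this is expressible in GSO.

\medskip\noindent\emph{Every chase satisfies $\theta_\Sigma$.}
Mark $(\alpha,p)$ if the $p$-th term of $\alpha$ is a null and $\alpha$ belongs to the head of the rule application that created this null. Then $D$ is closed.

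Let $X\ne M$ be closed, and take the first application $(\sigma,g)$ whose head is not contained in $X$. Its body lies in $X$. Suppose one of its new nulls occurred in $X$. The head is connected through its new nulls, so closedness would put the whole head into $X$, a contradiction. This gives Conditions 1 and 2. Condition 3 holds because the only terms added to $X$ are the new nulls, and the facts marked for them lie in this head.

\medskip\noindent\emph{Every model $M$ of $\theta_\Sigma$ that is tree-like over $D$ is universal.}
Let $M'$ be a model of $D\cup\Sigma$. Consider the pairs $(X,h)$, where $X$ is closed and $h$ is a homomorphism from $X$ to $M'$ fixing $\adom(D)$. The pair $(D,\mathrm{id})$ is one of them, and they are closed under unions of chains. Take a maximal pair $(X,h)$.

If $X\ne M$, take a step $(\sigma,g)$ from $X$. Then $h\circ g$ matches the body of $\sigma$ in $M'$, and this match extends to the head because $M'\models\sigma$. By Condition 2, we can extend $h$ accordingly to $X\cup g(\head(\sigma))$. This contradicts maximality. So $X=M$. As $\adom(M)=\adom(D)$, the instance $M$ maps into $M'$. \qed

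\subsection{Proof of Lemma~\ref{lem:support}}

Let $k=m+1$, or $k=1$ if $\Sigma$ is guarded. Let $D=I_0\subseteq I_1\subseteq\cdots$ produce a tree-like chase; in the guarded case, Lemma~\ref{lem:fgchase} provides one. Every component of every $I_s$ is finite and lies in a component of the chase. So its constants are guarded in $D$.

Call a finite set $Y$ of facts \emph{supported} by $D'\in\K_k$ if $\adom(Y)$ is guarded in $D'$, some homomorphism from $D'$ to $D$ fixes $\adom(Y)$, and $D'\cup\Sigma\vDash Y$. We show by induction on $s$ that every component of $I_s$ is supported by some database. A component $\{\alpha\}$ of $I_0$ supports itself.

Suppose $I_{s+1}$ is obtained by applying $\sigma$ with the assignment $g$. The head lies in one component $Y$ of $I_{s+1}$, and the other components are components of $I_s$. Let $Y_1,\dots,Y_p$, with $p\le m$, be the components of $I_s$ that meet $g(\body(\sigma))$. Every old null of the head occurs in the body, so
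\[
Y\subseteq g(\head(\sigma))\cup Y_1\cup\dots\cup Y_p.
\]

Choose $B\subseteq D$ with at most $k$ facts in which $\adom(Y)$ and every $\adom(Y_j)$ are guarded. For $k=m+1$, take one fact for each of these sets. If $\sigma$ is guarded, let $Y_1$ contain the image of the guard. Every other body fact either lies in $Y_1$ or consists of constants of the guard. So all these sets are contained in $\adom(Y_1)$, and one fact suffices.

Let $D_j$ support $Y_j$, and rename the constants of $D_j$ outside $\adom(Y_j)$ to be fresh. By (G), the database $D'=B\cup D_1\cup\dots\cup D_p$ lies in $\K_k$. The identity on $B$ and the homomorphisms of the $D_j$ combine into a homomorphism from $D'$ to $D$, which fixes $\adom(Y)$. The $Y_j$ share no nulls, so $D'\cup\Sigma$ entails their union. By one application of $\sigma$, it entails $Y$. Thus $D'$ supports $Y$.

Finally, every $q\in O(D)$ is true in some $I_s$. Hence it is implied by the conjunction of the nonempty $\QS$-parts of the components of $I_s$. Each of these parts lies in $h(O(D'))$ for a database $D'\in\K_k$ supporting its component and the corresponding homomorphism $h$. All sets $h(O(D'))$ lie in $O(D)$ by~\eqref{eq:hom}, so $O$ is $k$-constructive. \qed

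\end{document}
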